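\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{Note}[theorem]{Note}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Uniform in Time Averaging via Harnack's Inequality and a Coupling]
{Uniform in Time Averaging for Stochastic Differential Equations
via Harnack's Inequality and a Coupling}
\author{Claude}
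\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the uniform in time (UiT) averaging theorem of Crisan,
Dobson, Goddard, Ottobre and Souttar for slow-fast Stochastic Differential
Equations (SDEs) with super-linearly growing coefficients. The Poisson equation
of the fast variable is solved, and differentiated in its parameter, by means of
the maximum principle and the classical inequalities of Harnack and Schauder.
Its solution turns the slow variable into an It\^o process whose drift and
covariance are within $O(\epsilon)$ of the averaged ones, and a coupling
concludes. No rate of ergodicity and no derivative estimate for a semigroup is
needed. The resulting bound holds in the quadratic Wasserstein distance, with
smaller powers of the initial datum than in the original. The fully coupled
theorem of the same authors follows as well, with one hypothesis fewer.

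\smallskip\noindent
{\sc Keywords.} Averaging, uniform in time estimates, Poisson equations,
coupling.

\smallskip\noindent
{\sc AMS Classification (MSC 2020).} 60H10, 60J60, 35B30, 34K33.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the error made, over an infinite time horizon, when
a slow-fast system of SDEs is replaced by its average. Estimating it requires a
Poisson equation with a parameter. We discuss the two problems in turn.

\medskip
{\bf Averaging.} Let $0<\epsilon\le1$, let $W$ and $B$ be independent Brownian
motions in $\R^n$ and $\R^d$, and consider
\begin{equation}\label{system}
\begin{aligned}
dX_t&=b(X_t,Y_t)\,dt+\sqrt2\,\sigma(X_t,Y_t)\,dW_t, & X_0&=x\in\R^n,\\
dY_t&=\epsilon^{-1}g(X_t,Y_t)\,dt+\sqrt{2/\epsilon}\;a(X_t,Y_t)\,dB_t,
 & Y_0&=y\in\R^d.
\end{aligned}
\end{equation}
Put $\Sigma=\sigma\sigma^T$ and $A=aa^T$. The system is called \emph{non fully
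coupled} if $\sigma$ and $a$ depend on $x$ only, and \emph{fully coupled} in
general. The frozen process $Y^{x,y}$ is the diffusion started at $y$ with
generator
\[
\cL^x=(g(x,y),\nabla_y)+A(x,y):\nabla_y^2 .
\]
We write $\mu^x$ for its invariant measure and
$\bar\phi(x)=\int\phi(x,y)\,\mu^x(dy)$. The averaged dynamics is
\begin{equation}\label{averaged}
d\bar X_t=\bar b(\bar X_t)\,dt+\sqrt2\,\bar\Sigma(\bar X_t)^{1/2}\,dW_t,
\qquad \bar X_0=x .
\end{equation}

Crisan, Dobson, Goddard, Ottobre and Souttar \cite{CDGOS}, building on
\cite{BDOZ}, proved that $\E f(X_t)-\E f(\bar X_t)=O(\epsilon)$ uniformly in
$t\ge0$, for drifts of polynomial growth. Their main theorem
\cite[Theorem 3.2]{CDGOS} treats the non fully coupled regime under explicit
conditions on the coefficients. Their Theorems 3.3 and 3.6 assume instead
\emph{Strong Exponential Stability} (SES), that is, exponential decay of the
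space derivatives of the frozen and of the averaged semigroup. The second of
these covers the fully coupled regime. We prove all three.

The proof in \cite{CDGOS} has four ingredients: a Harris theorem uniform in $x$;
decay of four derivatives of the frozen semigroup; transfer formulas for two
$x$-derivatives of that semigroup and of its long time limit; and decay of two
derivatives of the averaged semigroup. Two later works are close to it. Schuh
and Souttar \cite{SS} derive UiT bounds from three inputs, namely contraction of
the limit, a finite time error bound and uniform moment control. For the
coefficients considered here, the first two inputs are where the work lies. Xie
and Zhang \cite{XZ} obtain a much more general UiT diffusion approximation. They
take mixing rates for the frozen and the limiting dynamics as hypotheses, and
develop a weighted H\"older theory for Poisson and Kolmogorov equations.

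Our proof of the main theorem uses none of the four ingredients. We add to $X$
the classical corrector \cite{PSV}, and drive \eqref{averaged} by a Brownian
motion extracted from the corrected process. The comparison then needs only a
one-sided bound on $\nabla\bar b$. Coupling through square roots of covariance
matrices is a known device, see for instance \cite{BT,EMZ}. We are not aware of
an earlier use of it to obtain the rate $\epsilon$ in averaging.

\medskip
{\bf Poisson equations with parameter.} The corrector solves
$\cL^xu=\bar\phi-\phi$. Following Pardoux and Veretennikov \cite{PV}, the works
\cite{RX,CDGOS} represent $u$ as a time integral of the frozen semigroup and
differentiate under the integral. We regard the \emph{pair} $(u,\bar\phi)$ as
the unknown and normalise by $u(x,0)=0$, so that $\mu^x$ disappears from the
problem. Difference quotients in $x$ then solve a problem of the same form, and
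one a priori estimate gives existence, uniqueness and both derivatives.

The tools are classical. Lyapunov functions are combined with Harnack's
inequality in ergodic control \cite{ABG}. Elliptic treatments of the Poisson
equation and of the dependence of $\mu^x$ on a parameter appear in
\cite{BRS,BSV}. Rescaled local estimates for unbounded coefficients are
developed, in far sharper form than we need, in \cite{XXZ}.

\medskip
Section \ref{sec:notation} lists the assumptions and Section \ref{sec:main} the
results. Section \ref{sec:poisson} deals with the Poisson equation and Section
\ref{sec:averaging} with averaging. Section \ref{sec:contraction} checks that
the explicit conditions of \cite{CDGOS} make \eqref{averaged} contractive. No
result of \cite{CDGOS} is used.

\section{Notation and Assumptions}\label{sec:notation}

We write $\jb z=(1+|z|^2)^{1/2}$. For matrices, $P:Q$ and $|P|$ are the
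Frobenius product and norm. The norm of a random variable in $L^p$ is
$\|\cdot\|_p$, and $\cW_2$ is the quadratic Wasserstein distance. Constants $C$
and $N$ may change from line to line and never depend on $t,\epsilon,x,y$ or the
test function $f$. The generator of \eqref{system} is
$\cL_S+\epsilon^{-1}\cL^x$ and that of \eqref{averaged} is $\bar\cL$, where
\[
\cL_S=(b,\nabla_x)+\Sigma:\nabla_x^2,\qquad
\bar\cL=(\bar b,\nabla_x)+\bar\Sigma:\nabla_x^2 .
\]
We set $\bar\cP_tf(x)=\E f(\bar X_t)$. The operators $\cL^x_i$ and $\cL^x_{ij}$
are obtained by applying $\partial_{x_i}$ and $\partial_{x_i}\partial_{x_j}$ to
the coefficients of $\cL^x$. As in \cite{CDGOS}, $\phi\in\Poly_{k,l}$ means that
$\nabla_x^i\nabla_y^j\phi$ exists and is continuous for $i\le2$, $j\le4$, and is
bounded by $C(\jb x^k+\jb y^l)$ when $2i+j\le4$.

\begin{assumption}[Growth]\label{A1}
For some $m,m',q>0$ we have $b\in\Poly_{m,m'}$, $g\in\Poly_{0,q}$ and
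$\Sigma,A\in\Poly_{0,0}$, entry by entry.
\end{assumption}

\begin{assumption}[Ellipticity]\label{A2}
The eigenvalues of $\Sigma$ and $A$ lie in
$[\lambda_-,\lambda_+]\subset(0,\infty)$.
\end{assumption}

\begin{assumption}[Fast Lyapunov condition]\label{A3}
For some $\rho>0$, $(g(x,y),y)\le-2\rho|y|^2+C$.
\end{assumption}

\begin{assumption}[Slow Lyapunov condition]\label{A4}
With the same $\rho$, $(b(x,y),x)\le-2\rho|x|^2+C$.
\end{assumption}

Assumptions \ref{A1}--\ref{A4} are in force throughout. Note that they imply
$m\ge1$. The next two assumptions concern the non fully coupled regime and enter
only in Section \ref{sec:contraction}.

\begin{assumption}[Fast drift condition]\label{A5}
There are $\kappa,\zeta_1>0$ such that, for all $x,y,\xi$,
\[
2(\xi,\nabla_yg\,\xi)+\zeta_1\sum_{i,j}(\partial_{y_i}\partial_{y_j}g,\xi)^2
\le-\kappa|\xi|^2 .
\]
\end{assumption}

The last assumption involves several constants. In the formulas containing them,
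a power of $|x|$ or $|y|$ with exponent $0$ is read as $0$, and $M_0=0$. Fix
non-negative constants such that, entry by entry,
\begin{gather*}
|\nabla_yb|,\ |\nabla_y^2b|\le\beta(1+|x|^{m_7}+|y|^{m_8}),\qquad
|\nabla_xg|\le K_g(1+|y|^{m_9}),\\
|\nabla_xA|\le K_A,\qquad |\nabla_x\Sigma|\le K_\Sigma,
\end{gather*}
and constants $M_k$ such that $\E|Y^{x,y}_t|^k\le|y|^k+M_k$ and
$\int|y|^k\mu^x(dy)\le M_k$ for all $t,x,y$. Put
$\gamma=\sqrt{\zeta_1\lambda_-}$ and
\begin{align*}
D_0&=\sqrt3\,d\max\{1,\gamma^{-1/2}\}\,(d+\gamma d^2)^{1/2},\\
D_b(x)&=(K_g+K_A)\big(1+|x|^{m_7}+2\sqrt{M_{2m_8}}\big)\\
&\qquad+K_g\Big(M_{m_8+m_9}+M_{m_9}\big(1+|x|^{m_7}+\sqrt{M_{2m_8}}\big)\Big).
\end{align*}

\begin{assumption}[Slow drift condition]\label{A6}
There is $\zeta>0$ such that, for all $x,y,\xi$,
\[
(\xi,\nabla_xb\,\xi)\le-\Big(\frac{2nD_0\beta}{\kappa}D_b(x)+\zeta
+\frac{n^3K_\Sigma^2}{4\lambda_-}\Big)|\xi|^2 .
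\]
\end{assumption}

\begin{Note}
These assumptions follow from Assumptions 1--6 of \cite{CDGOS}, where $m,m',q$
are called $m^b_x,m^b_y,m^g_y$. We have only dropped some requirements:
H\"older continuity of $\nabla_y^4g$, two non-negative terms on the left in
Assumption \ref{A5}, and a factor at least $1$ multiplying $\zeta$.

The choice of $M_k$ made there is allowed. Indeed, if $k\ge2$ and
$(g,y)+(k-1)\operatorname{tr}A\le C_k-r_k|y|^2$, then
$\cL^x|y|^k\le k|y|^{k-2}(C_k-r_k|y|^2)$. For $k>2$, Young's inequality bounds
this by $C_k'-r_k'|y|^k$, with $r_k'=kr_k/2$ and
$C_k'=2C_k\big(2C_k(k-2)/(kr_k)\big)^{(k-2)/2}$. So one may take
$M_k=C_k'/r_k'$, and likewise $M_2=C_2/r_2$ and $M_1=\sqrt{M_2}$. These are the
constants of \cite[Lemma 4.1]{CDGOS}. (For $k=2$ we use the value derived in the
proof of that lemma, which is misprinted in its statement.)
\end{Note}

We record three elementary facts. First, let $P,Q\ge0$ be symmetric matrices
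with least eigenvalues $\lambda_P,\lambda_Q$, and let $D=P^{1/2}-Q^{1/2}$.
Pairing $P-Q=P^{1/2}D+DQ^{1/2}$ with $D$ gives
\begin{equation}\label{sqrt}
\big(\sqrt{\lambda_P}+\sqrt{\lambda_Q}\big)\,|P^{1/2}-Q^{1/2}|\le|P-Q| .
\end{equation}
Our results concern only laws, so we may and do take $\sigma=\Sigma^{1/2}$ and
$a=A^{1/2}$. These are Lipschitz by \eqref{sqrt}.

Second, direct differentiation gives, for each $k>0$,
\begin{equation}\label{lyap}
\cL^x\jb y^k\le-k\rho\jb y^k+C,\qquad \cL_S\jb x^k\le-k\rho\jb x^k+C .
\end{equation}
Hence the solutions do not explode, and
\begin{equation}\label{moments}
\E\jb{X_t}^k+\E\jb{\bar X_t}^k\le C\jb x^k,\qquad
\E\jb{Y_t}^k\le e^{-k\rho t/\epsilon}\jb y^k+C .
\end{equation}
Here we use that $\bar b$ inherits Assumption \ref{A4}, and that $\bar b$ and
$\bar\Sigma$ are $C^2$ by Theorem \ref{thm:poisson}. The second bound, with
$\epsilon=1$, also holds for the frozen process. By \eqref{lyap} and
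ellipticity, $\mu^x$ exists and is unique \cite[Chapter 4]{Kh}, and its moments
are bounded in $x$.

Third, let $h\in C^2(\R^d)$ and $\psi\in C(\R^d)$ have polynomial growth, and
suppose that $\cL^xh\ge\theta h-\psi$ with $\theta\ge0$. Then
\begin{equation}\label{dynkin}
h(y)\le e^{-\theta t}\,\E h(Y^{x,y}_t)
+\int_0^te^{-\theta s}\,\E\psi(Y^{x,y}_s)\,ds .
\end{equation}
This is It\^o's formula up to the exit time from a ball. The stopping can be
removed because \eqref{lyap} bounds all moments of the stopped process.

\section{Main Results}\label{sec:main}

{\bf Poisson equations.} The following holds in both regimes.

\begin{theorem}\label{thm:poisson}
Let $\phi\in\Poly_{m,l}$ for some $l\ge0$. Then $\bar\phi\in C^2(\R^n)$, and
there is $u\in C^2(\R^n\times\R^d)$ with $\cL^xu=\bar\phi-\phi$. For $j=0,1,2$,
\begin{equation}\label{ubound}
|\nabla^j_{(x,y)}u|\le C\jb x^m\jb y^N,\qquad |\nabla^j\bar\phi|\le C\jb x^m,
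\end{equation}
where $C$ and $N$ depend on $\phi$. Moreover,
\begin{equation}\label{response}
\partial_{x_i}\bar\phi(x)=\int\big(\partial_{x_i}\phi+\cL^x_iu\big)\,d\mu^x .
\end{equation}
\end{theorem}

Unlike \cite[Theorem 3.1]{CDGOS}, this gives no value for $N$. None will be
needed.

\medskip
{\bf Averaging for SDEs.} Set
\[
\delta=\epsilon\,\big(\jb x^{2m}+\jb y^{m'}\big).
\]

\begin{theorem}\label{thm:main}
In the non fully coupled regime, under Assumptions \ref{A1}--\ref{A6},
\[
\sup_{t\ge0}\,\cW_2\big(\mathrm{Law}(X_t),\mathrm{Law}(\bar X_t)\big)\le C\delta .
\]
In particular, for every $f\in C_b^2(\R^n)$ and all $t,x,y$,
\begin{equation}\label{original}
|\E f(X_t)-\E f(\bar X_t)|\le C\delta\,\|\nabla f\|_\infty
\le C\epsilon\,\|f\|_{C_b^2}\big(1+|x|^{4m}+|y|^{\max\{3q,\,2q+m'\}}\big).
\end{equation}
\end{theorem}

The outer inequality in \eqref{original} is \cite[Theorem 3.2]{CDGOS}.
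Assumptions \ref{A5} and \ref{A6} serve only to show, in Proposition
\ref{prop:contraction}, that
\begin{equation}\label{contraction}
\big(z-z',\bar b(z)-\bar b(z')\big)+|\sigma(z)-\sigma(z')|^2\le-\zeta|z-z'|^2,
\qquad z,z'\in\R^n .
\end{equation}

\begin{theorem}\label{thm:ses}
Let Assumptions \ref{A1}--\ref{A4} hold. Let $k=2$ in the non fully coupled
regime and $k=4$ in the fully coupled regime. Suppose that, for some
$K,\omega>0$ and all $f\in C_b^k(\R^n)$, $t\ge0$, we have $\bar\cP_tf\in C^k$ and
\[
\|\nabla^j\bar\cP_tf\|_\infty\le Ke^{-\omega t}\|f\|_{C_b^k},\qquad 1\le j\le k .
\]
Then $\sup_{t\ge0}|\E f(X_t)-\E f(\bar X_t)|\le C\delta\,\|f\|_{C_b^k}$ for all
$f\in C_b^k(\R^n)$.
\end{theorem}

This contains \cite[Theorems 3.3 and 3.6]{CDGOS}, which assume in addition SES
of the frozen semigroup.

\section{Poisson equation with parameter}\label{sec:poisson}

Fix $\alpha=1/2$, and let $B_r(y)$ be the open ball, with $B_r=B_r(0)$. Besides
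the maximum principle, we use three textbook facts about an operator
$L=A:\nabla^2+(g,\nabla)$ with $C^\alpha$ coefficients and
$\lambda_-I\le A\le\lambda_+I$.
\begin{itemize}
\item[(E1)] On a ball, $Lw=\psi$ with zero boundary values has a classical
solution for every $\psi$ which is $C^\alpha$ up to the boundary
\cite[Theorem 6.14]{GT}.
\item[(E2)] (Schauder.) If $w\in C^2$, then
$\|w\|_{C^{2+\alpha}(B_{1/2})}\le C(\|w\|_{C^0(B_1)}+\|Lw\|_{C^\alpha(B_1)})$,
where $C$ depends only on $d$, $\lambda_\pm$ and the $C^\alpha(B_1)$ norms of
$A,g$. If $A,g,Lw$ are locally $C^{2+\alpha}$, then $w\in C^4$
\cite[Theorems 6.2 and 6.17]{GT}.
\item[(E3)] (Harnack.) If $0\le h\in C^2(B_{4R})$, then
$\sup_{B_R}h\le C(\inf_{B_R}h+\sup_{B_{4R}}|Lh|)$, where $C$ depends only on
$d,\lambda_\pm,R$ and $\sup_{B_{4R}}|g|$ \cite[Theorems 9.20 and 9.22]{GT}.
\end{itemize}
For $L=\cL^x$ these constants are uniform in $x$, by Assumption \ref{A1}.

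\begin{lemma}\label{lem:solve}
Let $\psi\in C^\alpha_\loc(\R^d)$ have polynomial growth. For each $x$ there is
exactly one pair $(w,c)$, with $c\in\R$ and $w\in C^2(\R^d)$ of polynomial
growth, such that
\begin{equation}\label{cell}
\cL^xw=c-\psi,\qquad w(0)=0 .
\end{equation}
It has the following properties.
\begin{itemize}
\item[(i)] If $|\psi|\le\jb y^k$ with $k\ge1$, then $|c|\le C$ and
$|w|\le C\jb y^k$, with $C$ independent of $x$ and $\psi$.
\item[(ii)] $c=\int\psi\,d\mu^x$.
\item[(iii)] Let $x_j\to x$ and $\psi_j\to\psi$ pointwise, where the $\psi_j$
are bounded in $C^\alpha_\loc$ and share a polynomial bound. Then the
corresponding pairs converge to $(w,c)$ in $C^2_\loc\times\R$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{A priori estimate.} Let $V=\jb y^k$ and $|\psi|\le V$. By \eqref{lyap}
there are $K_0,K_1>0$ with $K_0\cL^xV\le-2V+K_1$. Choose $R$ so that $V>2K_1$
outside $B_R$. Suppose that $(w,c)$ solves \eqref{cell} either on a ball
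$B_\ell$, $\ell>4R$, with $w=0$ on the boundary, or on $\R^d$ with $w=o(V)$.

The function $h=w+K_0V$ equals $K_0$ at the origin and is larger on the
boundary, or near infinity. So it attains its minimum at an interior point
$y_*$, and there
\[
0\le\cL^xh(y_*)\le c+K_1-V(y_*).
\]
Thus $c\ge-K_1$. Changing the signs of $w,c,\psi$ gives $c\le K_1$. The same
inequality now shows that $y_*\in B_R$. The function $h-h(y_*)$ is non-negative
and vanishes at $y_*$, and $|\cL^xh|\le C$ on $B_{4R}$. By (E3),
$h(0)-h(y_*)\le C$. Therefore $w\ge h(y_*)-K_0V\ge-CV$, and $w\le CV$ by
symmetry.

\emph{Uniqueness.} Every multiple of the difference of two solutions satisfies
the hypotheses above with $\psi=0$ and one fixed large $k$. So the difference is
zero.

\emph{Existence and} (i). By (E1), solve $\cL^xw_1=-\psi$ and $\cL^xw_2=1$ on
$B_\ell$ with zero boundary values. The strong maximum principle gives
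$w_2(0)<0$, so we can choose $c$ such that $w_1+cw_2$ vanishes at $0$. By the a
priori estimate and (E2), these pairs converge in $C^2_\loc\times\R$ along some
sequence $\ell\to\infty$. The limit solves \eqref{cell} and satisfies (i).

For (ii), apply \eqref{dynkin} with $\theta=0$ to $\pm w$ and integrate against
$\mu^x$. For (iii), the pairs are relatively compact by (i) and (E2), and
uniqueness identifies every limit point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
For a function $\psi(x,y)$, write $\psi\in\cH^s$ if
$\|\psi(x,\cdot)\|_{C^s(B_1(y))}\le C\jb x^m\jb y^N$ for some $C,N$. Call $\psi$
\emph{admissible} if it is continuous, lies in $\cH^0$, and $\psi(x,\cdot)$ is
bounded in $C^\alpha_\loc$ locally uniformly in $x$. For such $\psi$, let
$T\psi=(w,c)$ be the solution of \eqref{cell}, viewed as a function of $x$ too.

\emph{Step 1: bounds.} By Lemma \ref{lem:solve} and linearity, $w\in\cH^0$,
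$|c|\le C\jb x^m$, and $c,w,\nabla_yw,\nabla_y^2w$ are jointly continuous. If
moreover $\psi\in\cH^\alpha$, then $w\in\cH^{2+\alpha}$. To see this, cover
$B_1(y)$ by balls of radius comparable to $\jb y^{-q}$. Rescaled to unit size,
each carries an operator whose coefficients are bounded in $C^1$, uniformly in
$x$ and $y$. So (E2) applies, and scaling back costs a power of $\jb y$.

\emph{Step 2: differentiation.} Suppose that $\psi\in\cH^\alpha$, and that
$\psi$ and $\partial_{x_i}\psi$ are admissible. We claim that
\begin{equation}\label{diff}
\partial_{x_i}T\psi=T\big(\partial_{x_i}\psi+\cL^x_iw\big),
\end{equation}
the derivative being taken in $C^2_\loc\times\R$. Let $x'=x+he_i$. Subtracting
the equations at $x'$ and at $x$ gives
\[
\cL^{x'}\,\frac{w(x',\cdot)-w(x,\cdot)}h=\frac{c(x')-c(x)}h
-\Big[\frac{\psi(x',\cdot)-\psi(x,\cdot)}h
+\frac{\cL^{x'}-\cL^x}h\,w(x,\cdot)\Big].
\]
So the difference quotient of $(w,c)$ solves \eqref{cell} at $x'$, with the
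bracket as datum. The bracket is the average of
$\partial_{x_i}\psi(z,\cdot)+\cL^z_iw(x,\cdot)$ over $z\in[x,x']$. By Step 1,
Lemma \ref{lem:solve}(iii) applies as $h\to0$, and this proves \eqref{diff}.

\emph{Step 3: conclusion.} By Lemma \ref{lem:solve}(ii), $T\phi=(u,\bar\phi)$,
which defines $u$. Both $\phi$ and $\partial_{x_i}\phi$ are admissible and lie
in $\cH^\alpha$. Hence $u\in\cH^{2+\alpha}$ and
\[
\partial_{x_i}(u,\bar\phi)=T\phi_i,\qquad
\phi_i:=\partial_{x_i}\phi+\cL_i^xu\in\cH^\alpha .
\]
This gives \eqref{response} and $\partial_{x_i}u\in\cH^{2+\alpha}$. It follows
that
\[
\partial_{x_j}\phi_i=\partial_{x_i}\partial_{x_j}\phi+\cL^x_{ij}u
+\cL^x_i\partial_{x_j}u
\]
is admissible. By \eqref{diff} again,
$\partial_{x_j}\partial_{x_i}(u,\bar\phi)=T(\partial_{x_j}\phi_i)$. Step 1 now
gives the continuity of all derivatives of order at most two, and the bounds
\eqref{ubound}.
\end{proof}

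\section{Averaging: Proof of Theorem \ref{thm:main} and of Theorem
\ref{thm:ses}}\label{sec:averaging}

\subsection{Heuristics}
Let $u$ be given by Theorem \ref{thm:poisson} with $\phi=b$, component by
component. Adding $\epsilon u(X,Y)$ to $X$ replaces the drift $b$ by
$\bar b+O(\epsilon)$. It also creates a martingale of size $\sqrt\epsilon$,
driven by $B$. Since $B$ is independent of $W$, this martingale changes the
covariance only by $O(\epsilon)$. By ellipticity the square root of the
covariance also changes by $O(\epsilon)$, which is what a coupling sees. We
switch the corrector on after a short initial layer. By then $Y$ has forgotten
its starting point, which is why the exponent $N$ does not matter.

\subsection{The corrected slow variable}
Fix the initial datum $(x,y)$ and put
\[
\tau=\epsilon\rho^{-1}\log\jb y,\qquad H_s=\jb{X_s}^m\jb{Y_s}^N,
\]
with $N\ge m'$ as large as \eqref{ubound} requires. By \eqref{moments}, every
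moment of $Y_s$ is bounded by a constant for $s\ge\tau$. Hence, for each
$p<\infty$,
\begin{equation}\label{after}
\|H_s\|_p\le C\jb x^m,\qquad s\ge\tau .
\end{equation}
By \eqref{moments} again, and since
$\jb x^m\log\jb y\le\jb x^{2m}+C\jb y^{m'}$,
\begin{equation}\label{layer}
\int_0^\tau\big\|\jb{X_s}^m+\jb{Y_s}^{m'}\big\|_2\,ds
\le C\big(\tau\jb x^m+\epsilon\jb y^{m'}\big)\le C\delta .
\end{equation}
All stochastic integrals below are martingales, by \eqref{ubound} and
\eqref{moments}.

\begin{lemma}\label{lem:Z}
In the non fully coupled regime, suppose that $\epsilon\jb x^m\le1$, and let
$Z_s=X_s+\epsilon\,u(X_s,Y_s)\mathbf 1_{s\ge\tau}$. There is a continuous
martingale $\cM$ such that, on $[0,\tau)$ and on $[\tau,\infty)$,
\[
dZ_s=\big(\bar b(Z_s)+R_s\big)\,ds+d\cM_s,\qquad
d\langle\cM\rangle_s=2\big(\Sigma(Z_s)+S_s\big)\,ds .
\]
Here $S=0$ on $[0,\tau)$, $\int_0^\tau\|R_s\|_2\,ds\le C\delta$, and
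\[
\|Z_s-X_s\|_2+\|R_s\|_2+\|S_s\|_2\le C\delta,\qquad s\ge\tau .
\]
\end{lemma}

\begin{proof}
Before $\tau$ we have $R=b(X,Y)-\bar b(X)$, and \eqref{layer} applies. After
$\tau$, It\^o's formula and $\cL^xu=\bar b-b$ give
\[
dZ=\big(\bar b(X)+\epsilon\cL_Su\big)\,ds
+\sqrt2\,(I+\epsilon\nabla_xu)\,\sigma\,dW
+\sqrt{2\epsilon}\;\nabla_yu\;a\,dB .
\]
Thus
\begin{align*}
R&=\bar b(X)-\bar b(Z)+\epsilon\cL_Su,\\
S&=(I+\epsilon\nabla_xu)\,\Sigma(X)\,(I+\epsilon\nabla_xu)^T-\Sigma(Z)
+\epsilon\,\nabla_yu\,A\,(\nabla_yu)^T .
\end{align*}
By \eqref{ubound} we have $|Z-X|\le C\epsilon H$, $|S|\le C\epsilon H^2$ and
$|R|\le C\epsilon H^2(1+(\epsilon H)^m)$. Now use \eqref{after} and
$\epsilon\jb x^m\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
If $\epsilon\jb x^m>1$, then $\|X_t\|_2+\|\bar X_t\|_2\le C\jb x\le C\delta$ and
there is nothing more to prove. So we may use Lemma \ref{lem:Z}.

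Let $Q_s=\Sigma(Z_s)+S_s$, which is positive semidefinite. Since
$d\langle\cM\rangle=2Q\,ds$, on an extension of the probability space there is a
Brownian motion $\widetilde W$ with $d\cM=\sqrt2\,Q^{1/2}d\widetilde W$
\cite[Chapter II, Theorem $7.1'$]{IW}. Let $\bar X$ solve \eqref{averaged} with
$\widetilde W$ in place of $W$; this does not change its law. Put
$\Delta=Z-\bar X$ and $e(s)=\E|\Delta_s|^2$. On each of the two time intervals,
for almost every $s$,
\[
e'=2\,\E\Big[\big(\Delta,\bar b(Z)-\bar b(\bar X)+R\big)
+|Q^{1/2}-\sigma(\bar X)|^2\Big].
\]
By \eqref{sqrt}, $|Q^{1/2}-\sigma(Z)|\le\lambda_-^{-1/2}|S|$. As $\sigma$ is
Lipschitz,
\[
|Q^{1/2}-\sigma(\bar X)|^2\le|\sigma(Z)-\sigma(\bar X)|^2+C|\Delta||S|+C|S|^2 .
\]
Proposition \ref{prop:contraction} provides \eqref{contraction}, and so
\[
e'\le-2\zeta e+C\sqrt e\,\big(\|R\|_2+\|S\|_2\big)+C\|S\|_2^2 .
\]
On $[0,\tau)$, where $S=0$, this gives
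$\sqrt{e(s)}\le C\int_0^\tau\|R\|_2\le C\delta$. The jump of $Z$ at $\tau$ has
$L^2$ norm at most $C\delta$, so $e(\tau)\le C\delta^2$. On $[\tau,\infty)$,
Young's inequality gives $e'\le-\zeta e+C\delta^2$. Hence $e\le C\delta^2$ at
all times, and
\[
\|X_t-\bar X_t\|_2\le\|X_t-Z_t\|_2+\sqrt{e(t)}\le C\delta .
\]
This proves the Wasserstein bound, and \eqref{original} follows. \qed

\subsection{Proof of Theorem \ref{thm:ses}}
Fix $t>0$ and $f$ with $\|f\|_{C_b^k}=1$. Put $v_s=\bar\cP_{t-s}f$ and
$\theta_s=e^{-\omega(t-s)}$. The operator $\bar\cL$ is elliptic with locally
H\"older coefficients. Therefore $v$ is bounded and continuous on
$[0,t]\times\R^n$, and is a classical solution of $\partial_sv+\bar\cL v=0$ for
$s<t$ \cite[Chapter 2]{LB}. We must bound $\E v_t(X_t)-v_0(x)$.

By It\^o's formula, $\frac{d}{ds}\E v_s(X_s)=\E(\cL_S-\bar\cL)v_s$. By
\eqref{layer}, the interval $[0,t\wedge\tau]$ contributes at most $C\delta$. It
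remains to bound $\E v_t(X_t)-\E v_\tau(X_\tau)$ when $t>\tau$.

\emph{The non fully coupled regime.} We may assume $\epsilon\jb x^m\le1$, since
otherwise $\delta\ge1$. By Lemma \ref{lem:Z}, replacing $X$ by $Z$ at the times
$\tau$ and $t$ costs $C\delta$, and in between
\[
\Big|\frac d{ds}\E v_s(Z_s)\Big|
=\Big|\E\big[(R_s,\nabla v_s(Z_s))+S_s:\nabla^2v_s(Z_s)\big]\Big|
\le C\delta\,\theta_s .
\]
Since $\int_\tau^t\theta_s\,ds\le1/\omega$, the claim follows.

\emph{The fully coupled regime.} Here we use a perturbed test function, as in
\cite{PSV,CDGOS}. Let $U$ be given by Theorem \ref{thm:poisson} with
$\phi=\Sigma$. Let $\tilde v_s=v_s*\chi_\epsilon$, where $\chi_\epsilon$ is a
mollifier on $\R^n$ supported in the ball of radius $\epsilon$. (This only
ensures enough joint regularity for It\^o's formula.) Set
\[
\psi_s=(u,\nabla\tilde v_s)+U:\nabla^2\tilde v_s .
\]
Then $\cL^x\psi_s=(\bar\cL-\cL_S)\tilde v_s$, and so
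\begin{equation}\label{ptf}
\big(\partial_s+\cL_S+\epsilon^{-1}\cL^x\big)(v_s+\epsilon\psi_s)
=(\cL_S-\bar\cL)(v_s-\tilde v_s)+\epsilon(\partial_s+\cL_S)\psi_s .
\end{equation}
The derivatives of $\tilde v_s$ of orders $1$ to $4$ are at most $C\theta_s$.
Those of $v_s-\tilde v_s$ of orders $1$ and $2$ are at most
$C\epsilon\theta_s$. By \eqref{ubound}, those of
$\partial_s\tilde v_s=-(\bar\cL v_s)*\chi_\epsilon$ of orders $1$ and $2$ are at
most $C\theta_s\jb\cdot^m$. Hence, at the point $(X_s,Y_s)$, the right hand side
of \eqref{ptf} is bounded by $C\epsilon\theta_sH_s^2$, and $|\psi_s|\le CH_s$.
Apply It\^o's formula on $[\tau,t']$, use \eqref{after} and let $t'\uparrow t$.
This gives
$|\E v_t(X_t)-\E v_\tau(X_\tau)|\le C\epsilon\jb x^{2m}\le C\delta$. \qed

\section{Contractivity of the averaged dynamics}\label{sec:contraction}

It remains to see where the constants in Assumption \ref{A6} come from. The
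computation is a stationary, second order version of the Bernstein argument of
\cite[Proposition 4.5]{CDGOS}, followed by the first part of the proof of
\cite[Proposition 7.2]{CDGOS}.

\begin{proposition}\label{prop:contraction}
In the non fully coupled regime, Assumptions \ref{A1}--\ref{A6} imply
\eqref{contraction}.
\end{proposition}

\begin{proof}
Fix $x$ and a component $\phi=b_l$, and let $u$ now denote the corresponding
scalar solution. By (E2), $u$ is $C^4$ in $y$. Write $\nabla$ and $\partial_i$
for derivatives in $y$, and set $\Gamma(h)=|\nabla h|^2+\gamma|\nabla^2h|^2$.
Since $A$ does not depend on $y$, differentiating the Poisson equation gives
\begin{align*}
\cL^x\partial_iu&=-\partial_i\phi-(\partial_ig,\nabla u),\\
\cL^x\partial_{ij}u&=-\partial_{ij}\phi-(\partial_{ij}g,\nabla u)
-(\partial_ig,\nabla\partial_ju)-(\partial_jg,\nabla\partial_iu).
\end{align*}
Using $\cL^x(h^2)\ge2h\cL^xh+2\lambda_-|\nabla h|^2$ and Assumption \ref{A5}, we
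obtain
\begin{align*}
\cL^x|\nabla u|^2&\ge-2(\nabla u,\nabla\phi)+\kappa|\nabla u|^2
+\zeta_1\sum_{i,j}(\partial_{ij}g,\nabla u)^2+2\lambda_-|\nabla^2u|^2,\\
\cL^x|\nabla^2u|^2&\ge-2\nabla^2u:\nabla^2\phi+2\kappa|\nabla^2u|^2
-2\sum_{i,j}(\partial_{ij}g,\nabla u)\,\partial_{ij}u .
\end{align*}
Add $\gamma$ times the second line to the first. Because
$\gamma^2=\zeta_1\lambda_-$, the last two terms of the first line absorb the
last term of the second. Thus
\[
\cL^x\Gamma(u)\ge\kappa\Gamma(u)-2\sqrt{\Gamma(u)\Gamma(\phi)}
\ge\frac\kappa2\,\Gamma(u)-\frac2\kappa\,\Gamma(\phi).
\]
By \eqref{ubound}, $\Gamma(u)$ has polynomial growth. Letting $t\to\infty$ in
\eqref{dynkin} gives
$\Gamma(u)(y)\le4\kappa^{-2}\sup_s\E\,\Gamma(\phi)(Y^{x,y}_s)$. By Minkowski's
inequality,
\[
\sqrt{\Gamma(u)}\le\frac{2\beta}\kappa\,(d+\gamma d^2)^{1/2}
\big(1+|x|^{m_7}+|y|^{m_8}+\sqrt{M_{2m_8}}\big).
\]
By the Cauchy--Schwarz inequality,
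\[
|\cL^x_iu|\le d\max\{1,\gamma^{-1/2}\}\,
\big(K_g+K_A+K_g|y|^{m_9}\big)\sqrt{\Gamma(u)} .
\]
Combine these two bounds and integrate, using
$\int|y|^{m_8}d\mu^x\le\sqrt{M_{2m_8}}$. The result is
\[
\int|\cL^x_iu|\,d\mu^x\le\frac{2D_0\beta}{\kappa}\,D_b(x).
\]
By \eqref{response}, this bounds every entry of the matrix
$\nabla\bar b-\int\nabla_xb\,d\mu^x$. Since $(\sum_i|\xi_i|)^2\le n|\xi|^2$,
Assumption \ref{A6} yields
\[
(\xi,\nabla\bar b\,\xi)\le-\Big(\zeta+\frac{n^3K_\Sigma^2}{4\lambda_-}\Big)|\xi|^2 .
\]
Finally, \eqref{sqrt} gives
\[
|\sigma(z)-\sigma(z')|^2\le\frac{|\Sigma(z)-\Sigma(z')|^2}{4\lambda_-}
\le\frac{n^3K_\Sigma^2}{4\lambda_-}\,|z-z'|^2 .
\]
Integrating the bound on $\nabla\bar b$ along the segment from $z'$ to $z$ and
adding this inequality proves \eqref{contraction}.
\end{proof}

\end{document}
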